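\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Poly}{\mathcal{P}}
\newcommand{\Act}{\mathbb{A}}
\newcommand{\xml}{\widehat{x}^{\operatorname{ML}}}
\newcommand{\gcw}{\gamma_{cw}}
\newcommand{\gpc}{\gamma_{pc}}

\begin{document}

\title{Erasing One Bit: A Short Proof of the\\
Active-Set Theorem for LP Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Dimakis, Gohari
and Wainwright: in the LP decoding polytope of an expander code,
linearly fewer inequalities are active at a fractional pseudocodeword
than at a codeword. We begin by erasing one fractional bit from a
check. The inequalities of that check then keep the remaining bits
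outside a family of $\ell_1$ balls, one around each binary word, with
radii strictly between zero and one. Since the radii are positive, the
check has a second fractional bit. Since they are below one, at most
two of its inequalities are active. We then finish by counting edges.
The proof needs no polytope theory and no case analysis on the values
of the coordinates, and it gives a slightly better constant. The
guarantees for facet guessing and random bit guessing follow.
\end{abstract}

\section{Introduction}

Low-density parity check (LDPC) codes~\cite{Gallager} can be decoded
by maximizing the likelihood over a polytope that relaxes the parity
constraints one check at a time. This method of Feldman, Wainwright
and Karger~\cite{FWK} is known as linear programming (LP) decoding. It
returns the maximum likelihood (ML) codeword unless some non-integral
vertex of the polytope, a fractional pseudocodeword, is more likely.
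Its behavior at any finite blocklength therefore depends on how these
vertices differ from the integral ones.

Dimakis, Gohari and Wainwright~\cite{DGW}, extending~\cite{DW}, found
two such differences for expander codes. A fractional pseudocodeword
has linearly many non-integral coordinates, and the number of
inequalities active at it falls short of the number active at a
codeword by a linear amount. The second statement, which we call the
active-set theorem, is the main structural result of~\cite{DGW}. These
facts led them to two improved decoders, based on guessing facets and
on guessing bits.

\subsection{Background and previous work}

The theorem rests on two facts about a check with a fractional
neighbor: (a) it has a second fractional neighbor, and (b) at most two
of its inequalities are active. In~\cite{DGW} they are proved
separately, both by way of the theorem that the inequalities of a
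check describe the convex hull of its local
codewords~\cite{Jeroslow,FWK}. Fact (a) comes from decomposing a point
into local codewords. Fact (b) comes from a lemma on the faces of a
polytope, together with a lemma on the inequalities shared by two
local codewords. The count at a codeword uses the symmetry of the
polytope.

The closest later work we know is that of Axvig~\cite[Lemma
III.3]{Axvig}, who proves a refined form of (b) directly from the
inequalities. His proof determines the odd sets that come closest to
violating the check. It uses an auxiliary lemma and splits into cases
according to the number of coordinates equal to $\frac12$, the parity
of the number above $\frac12$, and the set of those nearest to
$\frac12$. Kashyap~\cite{Kashyap} describes the entire face structure
of the polytope of one check. In contrapositive form, fact (a) is a
familiar tool for generating cuts; see, e.g.,~\cite{Tanatmis}. Taghavi
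and Siegel~\cite[Theorem 1]{TS} show that a point of the cube violates
at most one inequality of each check, by adding two inequalities and
invoking parity. Our use of the triangle inequality is a variant of
their idea.

On the algorithmic side, Lindgren, Dimakis and Klivans~\cite{LDK}
showed that branch and bound solves any $0$--$1$ program with a number
of LP calls linear in the number of fractional vertices that beat the
integral optimum. Their result needs no expansion, but it concerns a
different algorithm and does not bound active sets.

\subsection{Our contributions}

Facts (a) and (b) are not new; our contribution is a single short
argument that proves both. Once a fractional bit is erased, the
inequalities of a check read $\|y-w\|_1\ge r_w$, with $w$ ranging over
\emph{all} binary words on the remaining bits and $0<r_w<1$. The bound
$r_w>0$ gives (a), and the bound $r_w<1$ gives (b). This replaces the
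convex hull theorem and the two lemmas of~\cite{DGW}, as well as the
case analysis of~\cite{Axvig}. The rest is the usual edge count for
expanders~\cite{SS} and one count of active inequalities, which treats
codewords and pseudocodewords together and makes no appeal to
symmetry. The resulting proof quotes no outside result. It applies to
every non-integral point of the polytope, and it improves the bound
of~\cite{DGW} by $(2\delta-1)\alpha n$ for an
$(\alpha,\delta)$-expander of blocklength $n$.

Section~\ref{SecBack} fixes notation, and Section~\ref{SecStruct}
contains the proof. Sections~\ref{SecFacet} and~\ref{SecBit} derive
the two decoding guarantees of~\cite{DGW}. These last deductions were
already short and are essentially theirs; we include them so that the
whole chain can be checked in one place. Section~\ref{SecConc}
concludes.

\section{Background}
\label{SecBack}

This section sets up the codes and the polytope.

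\subsection{Codes and factor graphs}

A parity check matrix $H\in\{0,1\}^{m\times n}$ defines a bipartite
graph on $n$ bits and $m$ checks, in which bit $i$ is joined to check
$a$ when $H_{ai}=1$. We write $N(a)$ for the set of bits adjacent to a
check $a$, and $N(S)$ for the set of checks adjacent to a set $S$ of
bits. A binary word is \emph{even} or \emph{odd} according to its
number of ones. The codewords are the words in $\{0,1\}^n$ that are
even on every $N(a)$.

Throughout, the graph is $(d_v,d_c)$-regular, with bit degree
$d_v\ge1$ and check degree $d_c$, and the rate $R=1-m/n$ lies in
$(0,1)$. Since $nd_v=md_c$, we have $d_c>d_v$, and hence $d_c\ge2$.

\subsection{The linear programming relaxation}

The relaxed polytope $\Poly\subseteq\mathbb{R}^n$ is defined by the
\emph{box inequalities} $0\le x_i\le1$ and the \emph{forbidden set
inequalities}
\begin{equation}
\label{EqForbid}
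\sum_{j\in N(a)}|x_j-z_j|\;\ge\;1
\qquad\text{for every check $a$ and every odd } z\in\{0,1\}^{N(a)}.
\end{equation}
Here $|x_j-z_j|$ stands for the linear function $x_j$ or $1-x_j$,
according as $z_j=0$ or $z_j=1$. A binary word satisfies the
inequalities of check $a$ exactly when it is even on $N(a)$, so the
integral points of $\Poly$ are the codewords. The non-integral
vertices of $\Poly$ are called \emph{fractional pseudocodewords}. As
in~\cite{DGW}, the \emph{active set} $\Act(x)$ consists of the
defining inequalities that hold with equality at $x$.

The LP decoder returns a vertex of $\Poly$ that maximizes the
likelihood $\sum_i\lambda_ix_i$, where $\lambda$ is determined by the
channel output. The most likely codeword is denoted by $\xml$.

\section{Structure of the relaxed polytope}
\label{SecStruct}

We first prove the lemma about a single check and use it to bound the
number of fractional coordinates. We then count active inequalities.

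\subsection{Fractional supports}

\begin{definition}
Let $\alpha,\delta\in(0,1)$. The graph is an
$(\alpha,\delta)$-\emph{expander} if $|N(T)|\ge\delta d_v|T|$ for
every set $T$ of at most $\alpha n$ bits. We write
$k=\lfloor\alpha n\rfloor$.
\end{definition}

\begin{definition}
Bit $i$ is \emph{fractional} at a point $x\in\Poly$ if $0<x_i<1$. The
set of these bits is the \emph{fractional support} of $x$.
\end{definition}

\begin{lemma}
\label{LemErase}
Let $x\in\Poly$, and let $a$ be a check with a fractional neighbor
$i$. Then (a) the check has another fractional neighbor, and (b) at
most two of its inequalities~\eqref{EqForbid} are active at $x$.
\end{lemma}

\begin{IEEEproof}
Let $y$ be the restriction of $x$ to $N(a)\setminus\{i\}$. Each binary
word $w$ on $N(a)\setminus\{i\}$ extends to exactly one odd word $z$
on $N(a)$. The inequalities of $a$ are therefore, one for each $w$,
\[
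\|y-w\|_1\;\ge\;r_w,
\qquad\text{where}\quad r_w=1-|x_i-z_i|\in(0,1).
\]
Since $r_w>0$ for every $w$, the vector $y$ is not a binary word. This
proves (a).

If the inequalities of two distinct words $w,w'$ are active, then
$\|w-w'\|_1\le r_w+r_{w'}<2$. Thus $w$ and $w'$ differ in exactly one
position, and so have opposite parities. There are only two parities,
which proves (b).
\end{IEEEproof}

\begin{proposition}
\label{PropSupport}
In an $(\alpha,\delta)$-expander with $\delta>\frac12$, the fractional
support $S$ of any non-integral point of $\Poly$ satisfies
\[
|S|>\alpha n,\qquad |N(S)|\ge\delta d_vk,\qquad |S|\ge2\delta k.
\]
\end{proposition}

\begin{IEEEproof}
By Lemma~\ref{LemErase}(a), each check in $N(S)$ receives at least two
of the $d_v|S|$ edges leaving $S$. Hence
$|N(S)|\le\frac12d_v|S|<\delta d_v|S|$, and expansion forces
$|S|>\alpha n$. Any $k$ bits of $S$ already have $\delta d_vk$
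neighbors, so $\delta d_vk\le|N(S)|\le\frac12d_v|S|$.
\end{IEEEproof}

\subsection{Counting active inequalities}

We can now prove the active-set theorem. The constants are those
of~\cite[Theorem 1]{DGW}:
\[
\gcw=(1-R)d_c+1,
\qquad
\gpc=(1-R-\delta d_v\alpha)d_c+2\delta d_v\alpha+1-\alpha.
\]
Note that $\gcw-\gpc=\alpha\,[\,1+(d_c-2)\delta d_v\,]>0$.

\begin{theorem}
\label{ThmActive}
Every codeword has exactly $\gcw n$ active inequalities. In an
$(\alpha,\delta)$-expander with $\delta>\frac12$, every non-integral
point $x\in\Poly$, and so every fractional pseudocodeword, satisfies
\begin{equation}
\label{EqMain}
|\Act(x)|\;\le\;\gcw n-k\,[\,2\delta+(d_c-2)\delta d_v\,].
\end{equation}
In particular, when $\alpha n$ is an integer,
\begin{equation}
\label{EqDGW}
|\Act(x)|\;\le\;\gpc n.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $x\in\Poly$ have fractional support $S$, possibly empty. Exactly
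$n-|S|$ box inequalities are active. On a check outside $N(S)$, the
point $x$ is an even binary word, and the odd words at distance one
from it are its $d_c$ single-bit flips. Such a check contributes
exactly $d_c$ active inequalities. A check in $N(S)$ contributes at
most two, by Lemma~\ref{LemErase}(b). Since $n+md_c=\gcw n$, we obtain
\[
|\Act(x)|\;\le\;\gcw n-|S|-(d_c-2)\,|N(S)|,
\]
with equality when $S$ is empty. This gives the count for codewords.
For nonempty $S$, Proposition~\ref{PropSupport} gives~\eqref{EqMain}.
When $k=\alpha n$, the right side of~\eqref{EqMain} equals
$\gpc n-(2\delta-1)\alpha n$, and~\eqref{EqDGW} follows.
\end{IEEEproof}

\medskip
\noindent\textbf{Remarks:}
\begin{enumerate}
\item[(a)] The proof in~\cite{DGW} tacitly treats $\alpha n$ as an
integer when it applies expansion to a subset of the fractional
support. Our bound shows that~\eqref{EqDGW} holds without this
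convention for all large $n$. Put $B=(d_c-2)\delta d_v$. As soon as
$(2\delta-1)k\ge1+B$, we have
$k(2\delta+B)\ge(k+1)(1+B)>\alpha n(1+B)$, so that~\eqref{EqMain}
implies~\eqref{EqDGW}.

\item[(b)] For small $n$, some such convention is necessary. Let $J$
be the $4\times4$ all-ones matrix and let $H=[\,J-I\;\;J-I\,]$. This
graph is $(3,6)$-regular with $n=8$ and $R=\frac12$. It is a
$(0.24,0.99)$-expander, since only sets of at most one bit are tested.
Take $x=(\frac23,\frac23,\frac23,\frac23,0,0,0,0)$. Each check sees
$(\frac23,\frac23,\frac23,0,0,0)$, which is at distance at least one
from every binary word and exactly one from the odd word $111000$. So
$x\in\Poly$, with four active forbidden set inequalities and four
active box inequalities. These eight are linearly independent because
$J-I$ is invertible, so $x$ is a vertex. Yet $\gpc n=7.2704<8$.

\item[(c)] Lemma~\ref{LemErase} also yields the refinement
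in~\cite[Lemma III.3]{Axvig}. If two odd words are active, its proof
shows that they differ in exactly two positions, one of which is $i$.
Since $i$ was an arbitrary fractional neighbor, and there are at least
two of these, the two positions are precisely the fractional neighbors
of the check.

\item[(d)] The factor $2\delta$ in Proposition~\ref{PropSupport} is
the one in the well-known bound $2\delta\alpha n$ on the minimum
distance of an expander code; see, e.g.,~\cite{Mallik}.
\end{enumerate}

\section{Decoding by facet guessing}
\label{SecFacet}

Call a vertex of $\Poly$ \emph{bad} if it is more likely than $\xml$.
Every bad vertex is a fractional pseudocodeword. As is implicit
in~\cite{DGW}, we take distinct vertices to have distinct likelihoods.
This holds almost surely on the Gaussian channel; on other channels,
break ties lexicographically and read ``more likely'' accordingly.

Both decoders of~\cite{DGW} turn some defining inequalities into
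equations and solve the LP again. The new feasible set is a face of
$\Poly$, and its vertices are the vertices of $\Poly$ that lie on it.
Consequently, \emph{the LP returns $\xml$ on any face that contains
$\xml$ and no bad vertex}. Both decoders output the most likely
codeword they encounter, so it suffices that they try one such face.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{\textbf{Facet guessing
\cite{DGW}.} Solve the LP, and stop if its solution $x$ is integral.
Otherwise, choose a defining inequality outside $\Act(x)$, impose it
as an equation, and solve again. The exhaustive version tries every
such inequality. The randomized version draws one uniformly in each
round. Return the most likely codeword found.}}
\medskip

\begin{corollary}
Consider an expander code for which~\eqref{EqDGW} holds. Suppose that
there are $C\ge1$ bad vertices, with $C\gpc<\gcw$. Then exhaustive
facet guessing returns $\xml$, and each round of the randomized
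version finds $\xml$ with probability at least
\[
\frac{\gcw-C\gpc}{2^{d_c-1}(1-R)+2}.
\]
\end{corollary}

\begin{IEEEproof}
By Theorem~\ref{ThmActive}, at least $(\gcw-C\gpc)n>0$ inequalities
are active at $\xml$ and at no bad vertex. Imposing any one of them
yields $\xml$. All of them are candidates, because the first LP
solution is bad, and there are at most $2^{d_c-1}m+2n$ candidates in
total.
\end{IEEEproof}

\section{Guarantees for bit guessing}
\label{SecBit}

The second decoder imposes only box inequalities, but logarithmically
many at once. Logarithms are to base two.

\subsection{The algorithm}

\noindent\fbox{\parbox{0.96\textwidth}{\textbf{Random bit guessing
\cite{DGW}.} Fix $c>0$. Solve the LP, and stop if its solution is
integral. Otherwise, draw $\ell=\lceil c\log n\rceil$ bits uniformly
at random. For each of the at most $2n^c$ binary assignments to these
bits, solve the LP with that assignment imposed, if it is feasible.
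Return the most likely codeword found.}}

\subsection{Analysis}

Let $M$ be the number of bad vertices whose active set meets
$\Act(\xml)$. The following is~\cite[Theorem 2]{DGW}, with a sign
corrected in the condition on $c$.

\begin{theorem}
In an $(\alpha,\delta)$-expander with $\delta>\frac12$, random bit
guessing returns $\xml$ with probability at least
$1-Mn^{c\log(1-\alpha)}$. If $M=O(n^b)$ and
$c>b/\log\frac{1}{1-\alpha}$, this probability tends to one.
\end{theorem}

\begin{IEEEproof}
One of the faces tried consists of the points of $\Poly$ that agree
with $\xml$ on the chosen bits. A bad vertex on this face shares an
active box inequality with $\xml$, so it is one of the $M$ vertices
counted. Moreover, its fractional support contains no chosen bit. That
support has more than $\alpha n$ elements by
Proposition~\ref{PropSupport}. Hence, whether the bits are drawn with
or without replacement, a given bad vertex lies on the face with
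probability at most $(1-\alpha)^\ell\le n^{c\log(1-\alpha)}$. A union
bound gives the first claim, and the second follows from it.
\end{IEEEproof}

\section{Conclusions}
\label{SecConc}

We have derived the active-set theorem from the triangle inequality
and two counts. The only use of the polytope's local geometry is
Lemma~\ref{LemErase}, which requires neither regularity nor expansion,
and so applies to any parity check matrix. Expansion enters once, to
show that many checks touch the fractional support. The argument says
nothing about the number $M$ of bad vertices, which remains the
quantity one must estimate in order to apply the decoding guarantees
to a particular code and channel.

\end{document}
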